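\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nS}{\nabla^\Sigma}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[A sharp eigenvalue estimate for minimal hypersurfaces]{A sharp eigenvalue estimate for embedded minimal hypersurfaces modelled on a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Yau's conjecture $\lambda_1=n$ for every closed embedded minimal hypersurface $\Sigma^n\subset\Sp^{n+1}$ whose distribution of normals is weakly close to the Hessian of the support function of a convex body in $\R^{n+2}$. The coordinate functions then span the first eigenspace. This covers equidistributed hypersurfaces, and hypersurfaces close to a weighted union of equators with no common point. Near any union of at least two equators, we show that $\lambda_1$ is close to $n$. We assume no symmetry, and no bound on curvature, volume, index or topology.
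\end{abstract}

\section{Introduction}

The coordinate functions of $\R^{n+2}$ restrict to Laplace eigenfunctions, with eigenvalue $n$, on every minimal hypersurface of the unit sphere $\Sp^{n+1}$. It is a long-standing problem to locate this eigenvalue in the spectrum. Let $\Sigma^n\subset\Sp^{n+1}$, $n\ge2$, be closed, embedded and minimal, and list the eigenvalues of $-\Delta^\Sigma$ with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Yau \cite{Yau} conjectured that $\lambda_1=n$, and Choi \& Wang \cite{CW} proved that
\begin{equation}\label{cw}
\lambda_1\ge \frac n2 .
\end{equation}

Duncan, Sire \& Spruck \cite{DSS} added to \eqref{cw} an explicit term of order $\Lambda^{-6}$, where $\Lambda$ bounds the second fundamental form $A$. Their term has since been enlarged \cite{JTZ,Yu,Zhao}, always using pointwise information on $A$. The conjecture itself is known for isoparametric hypersurfaces \cite{TY}, and more generally when $\|A\|$ is constant, by recent work of Chen \cite{Chen}. It is also known for several families of surfaces in $\Sp^3$ with large reflection groups, see e.g.~\cite{CS,Pig}. In this paper we obtain the sharp bound from a hypothesis of a different kind, which only involves averages of the tangent planes of $\Sigma$.

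Let $g$ be the round metric, $\mu$ the area measure of $\Sigma$ normalised to have mass one, and $\nu$ a unit normal. For a compact convex set $K\subset\R^{n+2}$, let $h_K(x)=\max_{y\in K}\langle x,y\rangle$ be its support function on $\Sp^{n+1}$. We compare the two nonnegative tensor-valued measures
\begin{equation}
S_\Sigma=\nu\otimes\nu\,\mu\qquad\text{and}\qquad S_K=\nabla^2h_K+h_Kg
\end{equation}
in the weak topology, that is, by integrating them against continuous tensor fields. Our main result is the following.

\begin{thm}\label{A}
Let $K\subset\R^{n+2}$ be a compact convex set.
\begin{enumerate}[\rm(a)]
\item Suppose that $K$ has non-empty interior. Then there exist $c>0$ and a weak neighbourhood $\mathcal U$ of $S_K$ such that every closed embedded minimal hypersurface $\Sigma\subset\Sp^{n+1}$ with $S_\Sigma\in\mathcal U$ satisfies
\begin{equation}\label{main}
\lambda_1=\dots=\lambda_{n+2}=n\qquad\text{and}\qquad\lambda_{n+3}\ge n+c .
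\end{equation}
\item Suppose that $\dim K\ge2$. Then for each $\ep>0$ there exists a weak neighbourhood $\mathcal U$ of $S_K$ such that every closed embedded minimal hypersurface $\Sigma\subset\Sp^{n+1}$ with $S_\Sigma\in\mathcal U$ satisfies $\lambda_1\ge n-\ep$.
\end{enumerate}
\end{thm}

In case (a) the first eigenspace consists of the coordinate functions, as conjectured in general by Kusner \& Wang (see \cite{Chen}).

If $K$ is a ball, then $S_K$ is a constant multiple of $g$. If $K$ is the segment $[-a,a]$ with $|a|=1$, then $S_K$ is $2a\otimes a$ times the area measure of the equator $a^\perp$. Since $S_K$ is additive under Minkowski sums, Theorem \ref{A} has the following consequence.

\begin{cor}\label{B}
Let $\Sigma_j\subset\Sp^{n+1}$ be closed embedded minimal hypersurfaces, and suppose that the varifolds $\Sigma_j/\operatorname{Vol}(\Sigma_j)$ converge to $V$.
\begin{enumerate}[\rm(a)]
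\item If $V$ is the rotationally invariant varifold, or a positive combination of equators with no point common to all of them, then $\lambda_1(\Sigma_j)=n$ for all large $j$.
\item If $V$ is a positive combination of at least two distinct equators, then $\lambda_1(\Sigma_j)\to n$.
\end{enumerate}
\end{cor}

\begin{rmk}
Theorem \ref{A} does not settle Yau's conjecture. It says nothing when $S_\Sigma$ is far from every $S_K$, nor near a single equator. Lawson's surfaces $\xi_{m,k}$, with $k\ge1$ fixed and $m\to\infty$, satisfy the hypothesis of Corollary \ref{B}(b), see \cite{Kap}. The hypothesis of Corollary \ref{B}(a) describes equidistributed sequences and desingularisations of many equators. We do not construct such sequences here, and we know of no published construction.
\end{rmk}

To explain the role of convexity, observe that Yau's conjecture says that the form
\begin{equation}\label{Q}
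Q(\phi,\chi)=\int_\Sigma\big(\langle\nS\phi,\nS\chi\rangle-n\phi\chi\big)\,d\mu
\end{equation}
has index one. Fix a smooth function $\phi$ on the sphere and let $S_{\Sigma}$ tend to $S_K$. Then $Q(\phi,\phi)$ tends to a negative multiple of the mixed volume $V(\phi,\phi,K,\mathbb B,\dots,\mathbb B)$, where $\mathbb B$ is the unit ball. The statement that this limiting form has index one is a case of the Alexandrov--Fenchel inequality \cite{Sch}.

This observation does not prove Theorem \ref{A}, because weak convergence only gives \emph{upper} bounds for eigenvalues. An eigenfunction may oscillate between many nearby sheets, or live on a negligible fraction of $\Sigma$, and so be invisible in the limit. We therefore work on $\Sigma$ itself. We repeat the argument of Choi \& Wang with a weight, namely the potential of $\mu$, which takes the place of the support function. This produces the constant $n$ rather than $n/2$, at the price of an error term. Most of the work lies in showing that the error is controlled by weak information alone.

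Several ingredients are borrowed. The weighted Reilly formula is due to Qiu \& Xia \cite{QX}. Reilly's formula is summed over the two sides of $\Sigma$ in \cite{Chen,Zhao}, and Chen \cite{Chen} applies it to a single-layer potential. Weighting by a support function, and posing the eigenvalue problem with respect to the measure $\mu/h$, come from the spectral approach to mixed volumes of Hilbert, Alexandrov, and Shenfeld \& van Handel \cite{SvH}.

The paper has two further sections. In Section \ref{s2} we introduce the potential and prove a gradient bound that depends only on $n$. In Section \ref{s3} we prove Theorem \ref{A}.

\section{The potential of a minimal hypersurface}\label{s2}

Write $\Sp=\Sp^{n+1}$, with volume element $dv$. The hypersurface $\Sigma$ is connected and bounds two domains $M_1$ and $M_2$, with outward unit normals $N_1=-N_2$. We call $u:\Sp\to\R$ \emph{piecewise smooth} if it is continuous and its restrictions $u_i$ to $\overline{M_i}$ are smooth. For such $u$ we define a tensor $B_u$ on $\Sp\setminus\Sigma$ and a function $\sigma_u$ on $\Sigma$ by
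\[
B_u=\nabla^2u+ug,\qquad \sigma_u\,d\mu=(\partial_{N_1}u_1+\partial_{N_2}u_2)\,dS ,
\]
where $dS$ is the area element. In the sense of distributions, $\nabla^2u+ug=B_u\,dv-\sigma_uS_\Sigma$.

A \emph{linear function} $\ell$ is the restriction to $\Sp$ of a linear function on $\R^{n+2}$. Linear functions satisfy $\int\ell\,d\mu=0$, and they lie in the kernels of both $Q$ and
\[
e(v,w)=\int_\Sp\big(\langle\nabla v,\nabla w\rangle-(n+1)vw\big)\,dv .
\]
For any symmetric bilinear form we abbreviate $e(v,v)$ to $e(v)$, and so on. By Green's formula,
\begin{equation}\label{green}
e(u,v)=\int_\Sigma\sigma_uv\,d\mu\quad\text{for all }v\in H^1(\Sp),\quad\text{if }\tr B_u=0 .
\end{equation}

Since $\mu$ annihilates linear functions, the equation
\begin{equation}
\Delta h+(n+1)h=\mu
\end{equation}
has a solution, which is unique up to a linear function. We call $h$ the \emph{potential} of $\Sigma$. It is a single-layer potential with smooth density, hence piecewise smooth, and $\sigma_h=-1$. Writing $\tau=B_h$, we have
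\begin{equation}\label{split}
\nabla^2h+hg=S_\Sigma+\tau\,dv,\qquad \tr\tau=0,\qquad e(h,v)=-\int_\Sigma v\,d\mu .
\end{equation}

\begin{prop}\label{lip}
The tensor $\tau$ is divergence-free on $\Sp$ in the sense of distributions. If $h$ is chosen $L^2$-orthogonal to the linear functions, then $|h|+|\nabla h|\le C(n)$.
\end{prop}

\begin{proof}
For any distribution $w$ on $\Sp$, the tensor $(\Delta w+nw)g-\nabla^2w$ is divergence-free, since $\operatorname{Ric}=ng$. For $w=h$ this tensor equals $(g-\nu\otimes\nu)\mu-\tau\,dv$. The first term is divergence-free because $\Sigma$ is minimal, so the same is true of $\tau$.

Now fix $y\in\Sp\setminus\Sigma$ and write $\xi=x-y\in\R^{n+2}$ and $r=|\xi|$. The monotonicity formula for the cone over $\Sigma$ gives, for any centre,
\begin{equation}\label{mono}
\mu(B_s)\le C(n)s^n ,
\end{equation}
and hence $\int r^{1-n}\,d\mu\le C(n)$. The Green's function of $\Delta+n+1$, on the orthogonal complement of the linear functions, is $O(r^{1-n})$. Its gradient in $y$ is a constant multiple of $\xi/r^{n+1}$, up to an error $O(r^{1-n})$. It therefore suffices to bound $\int\langle\xi,a\rangle r^{-n-1}\,d\mu$ for each unit vector $a\in\R^{n+2}$.

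By minimality, $\int\dv_\Sigma Z\,d\mu=n\int\langle Z,x\rangle\,d\mu$ for every smooth $Z:\Sigma\to\R^{n+2}$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to $T_x\Sigma$. Direct computation gives
\begin{align*}
\dv_\Sigma\Big(\frac{\xi}{r^n}\Big)&=n\frac{|\xi^\perp|^2}{r^{n+2}},\\
\dv_\Sigma\Big(\frac{\langle\xi,a\rangle\xi}{r^{n+1}}+\frac{a}{(n-1)r^{n-1}}\Big)&=-\frac{\langle\xi,a\rangle}{r^{n+1}}+(n+1)\frac{\langle\xi,a\rangle}{r}\,\frac{|\xi^\perp|^2}{r^{n+2}} .
\end{align*}
Both vector fields are $O(r^{1-n})$. Integrating the first identity bounds $\int|\xi^\perp|^2r^{-n-2}\,d\mu$, and integrating the second then gives the required estimate.
\end{proof}

It suffices to prove Theorem \ref{A} along sequences. \emph{For the rest of the paper, $\dim K\ge2$ and $\Sigma=\Sigma_j$ is a sequence with $S_{\Sigma_j}\rightharpoonup S_K$.} We suppress the index $j$, which is always taken to be large. Translating $K$ does not change $S_K$, so we assume that the origin lies in the relative interior of $K$. Then $h_K\ge0$. We denote by $C_0$ positive constants that depend only on $n$ and $K$.

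\begin{lem}\label{conv}
After adding a fixed linear function to the potentials, we have $h\to h_K$ uniformly and $\tau\to0$ in the sense of distributions. Moreover,
\begin{equation}\label{nondeg}
|h|+|\nabla h|\le C_0,\qquad \int_\Sigma h\,d\mu\ge C_0^{-1},\qquad \int_\Sigma\ell^2\,d\mu\ge C_0^{-1}\max_\Sp\ell^2
\end{equation}
for all linear functions $\ell$.
\end{lem}

\begin{proof}
Taking traces, $\mu\rightharpoonup\mu_K:=\Delta h_K+(n+1)h_K$. By Proposition \ref{lip} and the Arzel\`a--Ascoli theorem, the normalised potentials converge uniformly to $h_K$ minus its linear part. Adding back this linear part gives $h\to h_K$, and then $\tau\to0$ by \eqref{split}.

Suppose that $\mu_K$ were supported in an equator. Then the nonnegative measure $S_K$ would vanish on two open hemispheres, so $h_K$ would be linear on each of them, and $\dim K\le1$. Hence $\int\ell^2\,d\mu_K>0$ for $\ell\ne0$. Also $\int h_K\,d\mu_K>0$, since the zero set of $h_K$ lies in an equator. This proves \eqref{nondeg}.
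\end{proof}

\begin{lem}\label{coer}
If $v\in H^1(\Sp)$ and $\int v\,d\mu=0$, then there is a linear function $\ell$ such that
\[
\|v-\ell\|_{H^1(\Sp)}^2+\int_\Sigma(v-\ell)^2\,d\mu\le C_0\,e(v).
\]
\end{lem}

\begin{proof}
By \eqref{split} and \eqref{nondeg}, we have $\int w^2\,d\mu=-e(h,w^2)\le C_0\|w\|^2_{H^1(\Sp)}$ for all $w$. So it suffices to bound the first term. Since $\int h\,dv=1/(n+1)\ne0$, we can choose $a\in\R$ and $\ell$ such that $v'=v-ah-\ell$ is orthogonal in $L^2(\Sp)$ to the constants and the linear functions. Then $\|v'\|^2_{H^1(\Sp)}\le C_0e(v')$. As $e(h,v)=0$, we have
\[
e(v)=e(v')+a^2\int_\Sigma h\,d\mu ,
\]
and the claim follows from \eqref{nondeg}.
\end{proof}

\section{The sharp estimate}\label{s3}

In Section \ref{s31} we derive a weighted form of the identity of Choi \& Wang. In Section \ref{s32} we state two propositions and deduce Theorem \ref{A} from them. The propositions are proved in Sections \ref{s33} and \ref{s34}.

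\subsection{A weighted Choi--Wang identity}\label{s31}

By Lemma \ref{coer}, the form $e$ is positive definite on $H^1_0(M_1)$ and on $H^1_0(M_2)$. Each $\phi\in C^\infty(\Sigma)$ therefore has a unique piecewise smooth extension $u=u_\phi$ with
\[
\Delta u+(n+1)u=0\quad\text{in }M_1\cup M_2 ,
\]
that is, with $\tr B_u=0$. We write $B_\phi$, $\sigma_\phi$ and $e(\phi)$ for $B_u$, $\sigma_u$ and $e(u)$. Thus $e(\phi)=\int\phi\,\sigma_\phi\,d\mu$. The following lemma is a two-sided version of the weighted Reilly formula of \cite{QX}.

\begin{lem}\label{reilly}
Let $w$ be piecewise smooth or $C^2$, and put $T_w=(\Delta w+nw)g-\nabla^2w$ on $\Sp\setminus\Sigma$. Then for $u=u_\phi$,
\begin{align}\label{wr}
\int_\Sp w|B_\phi|^2\,dv={}&\int_\Sp\big(T_w(\nabla u,\nabla u)-u^2\tr T_w\big)\,dv+2Q(\phi,w\sigma_\phi)\nonumber\\
&-\int_\Sigma\sigma_w\big(|\nS\phi|^2-n\phi^2\big)\,d\mu .
\end{align}
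\end{lem}

\begin{proof}
In each $M_i$, the tensor $B=B_\phi$ satisfies $\dv B=d\tr B=0$. Consider the vector field
\[
Y=wB\nabla u-(|\nabla u|^2-nu^2)\nabla w+\langle\nabla u,\nabla w\rangle\nabla u-nwu\nabla u .
\]
Using $\Delta u=-(n+1)u$, we find that the terms involving $\nabla^2u(\nabla u,\nabla w)$ and $u\langle\nabla u,\nabla w\rangle$ in $\dv Y$ cancel, leaving
\[
\dv Y=w|B|^2-T_w(\nabla u,\nabla u)+u^2\tr T_w .
\]
On $\partial M_i$ write $N=N_i$ and $p=\partial_Nu_i$. Since $\Sigma$ is minimal and $\tr B=0$, we have $B(N,N)=-\Delta^\Sigma\phi-n\phi$. Also
\[
B(N,\nS\phi)=\langle\nS p,\nS\phi\rangle-\langle\nabla_{\nS\phi}N,\nS\phi\rangle .
\]
It follows that
\begin{align*}
\langle Y,N\rangle={}&-wp(\Delta^\Sigma\phi+n\phi)+\langle\nS(wp),\nS\phi\rangle-nwp\phi\\
&-(|\nS\phi|^2-n\phi^2)\,\partial_Nw-w\langle\nabla_{\nS\phi}N,\nS\phi\rangle .
\end{align*}
Apply the divergence theorem on $M_1$ and on $M_2$, and add the results. The last terms cancel because $N_1=-N_2$, and an integration by parts on $\Sigma$ gives \eqref{wr}.
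\end{proof}

Let us write
\[
R(\phi)=\int_\Sp|B_\phi|^2\,dv,\qquad E(\phi,\chi)=\int_\Sp\tau(\nabla u_\phi,\nabla u_\chi)\,dv .
\]
Taking $w=1$ in \eqref{wr} gives
\begin{equation}\label{id1}
R(\phi)=2Q(\phi,\sigma_\phi)+ne(\phi).
\end{equation}
For a first eigenfunction this reads $R(\phi)=(2\lambda_1-n)e(\phi)$, which is the argument of Choi \& Wang. Taking instead $w=h$, for which $T_h=-\tau$ and $\sigma_h=-1$, gives
\begin{equation}\label{id2}
\int_\Sp h|B_\phi|^2\,dv+E(\phi)=Q(\phi)+2Q(\phi,h\sigma_\phi).
\end{equation}
The term $ne(\phi)$, which is responsible for the loss of the factor two in \eqref{cw}, does not appear in \eqref{id2}. In its place we have the error $E$.

\subsection{Proof of Theorem \ref{A}}\label{s32}

We introduce a parameter $\kappa$. For part (a) we take $\kappa=0$, and for part (b) we fix an arbitrary $\kappa\in(0,1]$. Let $H=h+\kappa$. By Lemma \ref{conv}, in both cases $H\ge\delta$ on $\Sp$, where $\delta>0$ is independent of $j$. Constants denoted by $C$ may depend on $n$, $K$ and $\kappa$, whereas $C_0$ is independent of $\kappa$. Neither depends on $j$. For functions on $\Sigma$ we set
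\[
(\phi,\chi)=\int_\Sigma\frac{\phi\chi}{H}\,d\mu,\qquad\|\phi\|^2=(\phi,\phi),\qquad\|\phi\|_1^2=\int_\Sigma\big(|\nS\phi|^2+\phi^2\big)\,d\mu ,
\]
and we define
\[
\X=\Big\{\phi\in C^\infty(\Sigma):\ \int_\Sigma\phi\,d\mu=0\ \text{ and }\ (\phi,\ell)=0\text{ for all linear }\ell\Big\}.
\]
For $\chi\in C^\infty(\Sigma)$, let $\chi^\circ=\chi-\int\chi\,d\mu-\ell$, with $\ell$ chosen so that $\chi^\circ\in\X$. Then
\begin{equation}\label{proj}
\|\chi^\circ\|_1\le C\|\chi\|_1,\qquad Q(\phi,\chi)=Q(\phi,\chi^\circ)\quad\text{for all }\phi\in\X .
\end{equation}

Let $\phi\in\X$ and let $\ell$ be given by Lemma \ref{coer} with $v=u_\phi$. Since $(\phi,\ell)=0$, we have $\|\ell\|\le\|\phi-\ell\|$. Also $\int\sigma_\phi\,d\mu=e(u_\phi-\ell,1)$. With \eqref{nondeg}, this gives
\begin{equation}\label{coer2}
\|u_\phi\|^2_{H^1(\Sp)}+\|\phi\|^2\le Ce(\phi),\qquad\Big|\int_\Sigma\sigma_\phi\,d\mu\Big|\le C_0\,e(\phi)^{1/2}.
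\end{equation}

Next, define an operator on $\X$ by
\[
D\phi=2H(\sigma_\phi-c_\phi),\qquad c_\phi=\frac{\int H\sigma_\phi\,d\mu}{\int H\,d\mu}.
\]
We have $\int h\sigma_\phi\,d\mu=e(u_\phi,h)=-\int\phi\,d\mu=0$. Hence, by \eqref{nondeg} and \eqref{coer2},
\begin{equation}\label{cphi}
|c_\phi|\le C_0\,\kappa\,e(\phi)^{1/2}.
\end{equation}
By \eqref{green}, $D$ maps $\X$ to itself, and $(D\phi,\chi)=2e(u_\phi,u_\chi)$ for $\phi,\chi\in\X$. So $D$ is symmetric and positive definite. Up to a finite-rank smoothing operator, it is a positive multiple of a sum of two Dirichlet-to-Neumann maps, and so it is elliptic of order one. Consequently $1+tD$ is invertible on $\X$ for $t>0$, and the inverse depends smoothly on $t$.

Finally, let
\[
\beta=\inf_{\phi\in\X\setminus\{0\}}\frac{Q(\phi)}{\|\phi\|^2}\ \ge\ -n\max H .
\]
The infimum is attained by some $f\in\X$. The form $G(\phi,\chi)=Q(\phi,\chi)-\beta(\phi,\chi)$ is nonnegative on $\X$, and $G(f,\cdot)=0$ on $\X$.

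Our first proposition says that the error term is small.

\begin{prop}\label{p1}
There is a sequence $\ep_j\to0$ such that for all $\phi,\chi\in\X$,
\begin{equation}\label{err}
|E(\phi,\chi)|\le\ep_j\Big(R(\phi)^{1/2}\|\chi\|_1^{1/2}\|\sigma_\chi\|_1^{1/2}+\|\sigma_\phi\|_1\|\chi\|_1\Big).
\end{equation}
\end{prop}

We cannot apply this to $f$ directly, as we have no control on $\sigma_f$. Our second proposition provides a regularisation of $f$, at a scale $t$ that depends on $j$, for which the error is small compared with $e$.

\begin{prop}\label{p2}
Suppose that $\beta\le1$. Then there is $t\in(0,\frac12]$ such that $\phi=(1+tD)^{-1}f$ satisfies
\begin{equation}\label{good}
t\|\sigma_\phi\|_1^2\le Ce(\phi),\qquad|Q(f,\sigma_\phi)|\le C|\beta|\,e(\phi),\qquad|E(\phi)|\le C\ep_j\,e(\phi).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\beta\le1$, and take $t$ and $\phi$ from Proposition \ref{p2}. Write $\sigma=\sigma_\phi$, $e=e(\phi)>0$ and $\psi=f-\phi=tD\phi$. Since $G(f,\cdot)=0$, we have $G(\psi)=G(\phi)=-G(\phi,\psi)$. Therefore
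\[
Q(\phi)=G(\phi)+\beta\|\phi\|^2,\qquad Q(\phi,D\phi)=-t^{-1}G(\phi)+2\beta e .
\]
Add $\kappa$ times \eqref{id1} to \eqref{id2}, and use $2H\sigma=D\phi+2c_\phi H$ and $Q(\phi,1)=0$. We obtain
\begin{equation}\label{key}
\int_\Sp H|B_\phi|^2\,dv+\Big(\frac1t-1\Big)G(\phi)=\beta\big(\|\phi\|^2+2e\big)+\kappa ne+2c_\phi Q(\phi,h)-E(\phi).
\end{equation}

\medskip\noindent\emph{Part} (a). Here $\kappa=0$ and $c_\phi=0$. Suppose for a contradiction that $\limsup\beta\le0$ along a subsequence. By \eqref{key}, \eqref{coer2} and \eqref{good},
\[
\delta R(\phi)+\frac{G(\phi)}{2t}+2\beta^-e\le C(\beta^++\ep_j)\,e ,
\]
where $\beta^\pm=\max(\pm\beta,0)$. Hence
\[
\beta\to0,\qquad R(\phi)=o(e),\qquad G(\psi)=o(te).
\]
We now return to the unweighted identity \eqref{id1}, which gives
\[
ne=R(\phi)-2Q(f,\sigma)+2Q(\psi,\sigma).
\]
The first two terms on the right are $o(e)$, the second by \eqref{good}. For the third, \eqref{good} gives $\|\sigma\|_1\le C(e/t)^{1/2}$ and $\|\psi\|\le Ct\|\sigma\|\le C(te)^{1/2}$. By \eqref{proj} and the Cauchy--Schwarz inequality for $G$,
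\[
|Q(\psi,\sigma)|\le G(\psi)^{1/2}G(\sigma^\circ)^{1/2}+|\beta|\,\|\psi\|\,\|\sigma^\circ\|=o(e).
\]
Thus $ne=o(e)$, which is absurd.

We conclude that $\liminf\beta>0$. Since $\X$ has codimension $n+3$, the min-max principle gives $\liminf\lambda_{n+3}>n$. The constants and the linear functions already account for $n+3$ eigenvalues, so \eqref{main} holds for large $j$. As the sequence $\Sigma_j$ was arbitrary, this proves (a).

\medskip\noindent\emph{Part} (b). We first show that
\begin{equation}\label{beta}
\beta\ge-C_0\kappa\quad\text{for large }j .
\end{equation}
We may assume $\beta\le0$. With $\ell$ as in Lemma \ref{coer} for $v=u_\phi$, we have
\[
\|\phi-\ell\|_1^2=Q(\phi)+(n+1)\int_\Sigma(\phi-\ell)^2\,d\mu\le G(\phi)+C_0e .
\]
Since $Q(\phi,h)=Q(\phi-\ell,h)$, it follows from \eqref{nondeg} and \eqref{cphi} that
\[
|2c_\phi Q(\phi,h)|\le C_0\kappa\,e^{1/2}\big(G(\phi)+e\big)^{1/2}\le G(\phi)+C_0\kappa e .
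\]
As $1/t-1\ge1$, the identity \eqref{key} now gives $2|\beta|\le C_0\kappa+C\ep_j$. This proves \eqref{beta}.

Suppose that $\lambda_1<n$, and let $\Psi$ be a first eigenfunction with $\int\Psi^2\,d\mu=1$. Then $Q(\Psi^\circ)=\lambda_1-n$. Also $\|\Psi^\circ\|\le\|\Psi\|$, since $\Psi^\circ$ is an orthogonal projection of $\Psi$. So \eqref{beta} gives
\begin{equation}\label{last}
n-\lambda_1\le C_0\int_\Sigma\frac\kappa H\,\Psi^2\,d\mu .
\end{equation}
Choose coordinates in which $K$ contains a disc about the origin in the $(x_1,x_2)$-plane, and let $\rho=(x_1^2+x_2^2)^{1/2}$. Then $H\ge C_0^{-1}\rho+\kappa/2$ for large $j$.

Put $s=\sqrt\kappa$ and $w=(\rho^2+s^2)^{1/2}$. The non-zero eigenvalues of the Euclidean Hessian $D^2w$ are $1/w$ and $s^2/w^3$. Hence
\[
\Delta^\Sigma w=\tr D^2w-D^2w(\nu,\nu)-D^2w(x,x)-n\langle x,Dw\rangle\ge\frac{s^2}{w^3}-(n+1).
\]
Multiply by $\Psi^2$ and integrate by parts, using $|\nS w|\le1$. This gives $\int_{\{\rho\le s\}}\Psi^2\,d\mu\le C_0s$. We have $\kappa/H\le2$ everywhere, and $\kappa/H\le C_0s$ where $\rho>s$. So \eqref{last} yields $n-\lambda_1\le C_0\sqrt\kappa$ for large $j$. Since $\kappa$ was arbitrary, $\lambda_1(\Sigma_j)\to n$.
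\end{proof}

\subsection{Proof of Proposition \ref{p1}}\label{s33}

Since $\tau$ is divergence-free and trace-free, it has a potential $\A$, and $E$ can be estimated in terms of $\A$. The difficulty is that $|\nabla u_\chi|^2$ may concentrate between nearby sheets of $\Sigma$, so smallness of $\A$ in $L^2(\Sp)$ is not enough. We will instead bound $|\A|^2$ by a small multiple of $1+I$, where
\[
I(x)=\int_\Sp|\tau(y)|^2\,|x-y|^{\frac12-n}\,dv(y),
\]
and prove that $1+I$ satisfies two Hardy inequalities. We start with a growth bound for $\tau$.

\begin{lem}\label{morrey}
For every ball $B_s\subset\Sp$, we have $\int_{B_s}|\tau|^2\,dv\le C_0s^{n-1}$.
\end{lem}

\begin{proof}
Apply \eqref{wr} with $u=h$, for which $\sigma_h=-1$. Take $w\ge0$ to be a smooth cutoff that equals $1$ on $B_s$, is supported in $B_{2s}$, and satisfies $|\nabla^kw|\le C_0s^{-k}$ for $k=1,2$. By \eqref{nondeg} and \eqref{mono}, the right-hand side is at most $C_0(s^{-2}s^{n+1}+s^{-1}s^n)$.
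\end{proof}

\begin{lem}\label{hardy}
We have
\begin{align}
\int_\Sigma(1+I)\chi^2\,d\mu&\le C\|\chi\|_1^2&&\text{for all }\chi\in C^\infty(\Sigma),\label{h1}\\
\int_\Sp(1+I)|\nabla u_\chi|^2\,dv&\le C\|\chi\|_1\|\sigma_\chi\|_1&&\text{for all }\chi\in\X .\label{h2}
\end{align}
\end{lem}

\begin{proof}
Let $p=\frac52-n$, which is non-zero and less than $2$. With $r=|x-y|$, define
\[
w(x)=\frac1p\int_\Sp r^p\,|\tau(y)|^2\,dv(y).
\]
Then $w\in C^2(\Sp)$, since $\tau$ is bounded. Summing Lemma \ref{morrey} over dyadic shells gives $\int r^{p-1}|\tau|^2\,dv\le C_0$, and so $|w|+|\nabla w|\le C_0$.

Let $P\subset T_x\Sp$ be a hyperplane, and let $\xi^P$ be the projection of $\xi=x-y$ onto $P$. Since $\langle\xi,x\rangle=r^2/2$,
\[
\tr_P\nabla^2\Big(\frac{r^p}p\Big)=r^{p-2}\Big(n+(p-2)\frac{|\xi^P|^2}{r^2}\Big)-\frac n2r^p\ge\frac12r^{\frac12-n}-\frac n2r^p .
\]
Therefore
\begin{equation}\label{psh}
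\tr_P\nabla^2w\ge\tfrac12I-C_0\quad\text{for every hyperplane }P .
\end{equation}
Taking $P=T_x\Sigma$ gives $\Delta^\Sigma w\ge\frac12I-C_0$. Multiplying by $\chi^2$ and integrating by parts, we obtain \eqref{h1}.

Now let $u=u_\chi$. Taking $P$ orthogonal to $\nabla u$ in \eqref{psh} gives $T_w(\nabla u,\nabla u)\ge(\frac12I-C_0)|\nabla u|^2$. We have $\tr T_w=n\Delta w+n(n+1)w$, so an integration by parts gives $|\int u^2\tr T_w\,dv|\le C_0\|u\|^2_{H^1(\Sp)}$. Since $\sigma_w=0$, the identity \eqref{wr} implies
\[
\int_\Sp(1+I)|\nabla u|^2\,dv\le C\big(\|u\|^2_{H^1(\Sp)}+R(\chi)+\|\chi\|_1\|\sigma_\chi\|_1\big).
\]
By \eqref{coer2} and \eqref{id1}, the first two terms on the right are also at most $C\|\chi\|_1\|\sigma_\chi\|_1$. This proves \eqref{h2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For $a=1,\dots,n+2$, consider the $1$-form $\tau^a=\tau(\nabla x_a,\cdot)$. Since $\nabla^2x_a=-x_ag$, and $\tau$ is divergence-free and trace-free, we have $d^*\tau^a=0$ on $\Sp$. The Hodge Laplacian on $1$-forms of $\Sp$ has an inverse $\mathcal G$, and
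\[
\tau^a=d^*\A^a,\qquad\text{where }\A^a=d\,\mathcal G\tau^a .
\]
As $\tau$ is bounded, $\A^a$ lies in $W^{1,q}$ for all $q<\infty$, and in particular is continuous. Write $|\A|^2=\sum_a|\A^a|^2$.

The kernel of $d\,\mathcal G$ is smooth off the diagonal and is $O(r^{-n})$. Split it with a smooth cutoff into a part supported in $\{r\le s\}$ and a smooth part. By Lemmas \ref{conv} and \ref{morrey}, $\tau\rightharpoonup0$ in $L^2(\Sp)$. So for fixed $s$, the contribution of the smooth part tends to zero uniformly as $j\to\infty$. By the Cauchy--Schwarz inequality, the contribution of the other part is at most
\[
C_0\Big(\int_{\{r\le s\}}r^{-n-\frac12}\,dv\Big)^{1/2}I^{1/2}\le C_0\,s^{1/4}I^{1/2}.
\]
Since $s$ is arbitrary, there is a sequence $\eta_j\to0$ such that
\begin{equation}\label{Asmall}
|\A|^2\le\eta_j^2\,(1+I)\quad\text{on }\Sp .
\end{equation}

Let $u=u_\phi$, and define $F^a=\langle\nabla u,\nabla x_a\rangle+ux_a$ on each $M_i$. Then
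\[
\nabla u=\sum_aF^a\,\nabla x_a,\qquad dF^a=B_\phi(\nabla x_a,\cdot).
\]
The two traces of $F^a$ on $\Sigma$ satisfy $(F_1^a-F_2^a)\,dS=\langle N_1,\nabla x_a\rangle\,\sigma_\phi\,d\mu$. Integrating by parts on each $M_i$, we obtain
\begin{align*}
E(\phi,\chi)&=\sum_a\int_\Sp\langle d^*\A^a,F^a\,du_\chi\rangle\,dv\\
&=\sum_a\int_\Sp\langle\A^a,dF^a\wedge du_\chi\rangle\,dv-\sum_a\int_\Sigma\langle N_1,\nabla x_a\rangle\,\sigma_\phi\,\langle\A^a,N_1^\flat\wedge d^\Sigma\chi\rangle\,d\mu .
\end{align*}
Here we used that $N_1^\flat\wedge du_\chi$ only involves tangential derivatives of $u_\chi$, and so is the same on both sides of $\Sigma$. By the Cauchy--Schwarz inequality,
\[
|E(\phi,\chi)|\le C_0R(\phi)^{1/2}\Big(\int_\Sp|\A|^2|\nabla u_\chi|^2\,dv\Big)^{1/2}+C_0\Big(\int_\Sigma|\A|^2\sigma_\phi^2\,d\mu\Big)^{1/2}\|\chi\|_1 .
\]
The estimate \eqref{err}, with $\ep_j=C\eta_j$, now follows from \eqref{Asmall} and Lemma \ref{hardy}.
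\end{proof}

\subsection{Proof of Proposition \ref{p2}}\label{s34}

We first show that the resolvent of $D$ is bounded in the norm $\|\cdot\|_1$, uniformly in $j$.

\begin{lem}\label{res}
If $\zeta\in\X$ and $s>0$, then $\|(1+sD)^{-1}\zeta\|_1\le C\|\zeta\|_1$.
\end{lem}

\begin{proof}
Let $\phi=(1+sD)^{-1}\zeta$. Pairing $\zeta=\phi+sD\phi$ with $\phi$ gives $\|\phi\|^2+2se(\phi)\le\|\zeta\|^2$. The function $2s\sigma_\phi$ differs from $(\zeta-\phi)/H$ by a constant, and $Q(\phi,1)=0$. So \eqref{id1} gives
\[
0\le sR(\phi)=Q\Big(\phi,\frac{\zeta-\phi}H\Big)+nse(\phi)\le-\int_\Sigma\frac{|\nS\phi|^2}H\,d\mu+C\|\zeta\|_1\|\phi\|_1+C\|\zeta\|_1^2 ,
\]
where we used $H\ge\delta$ and $|\nabla H|\le C_0$. The claim follows.
\end{proof}

For $s\in(0,\frac12]$ define
\[
\phi_s=(1+sD)^{-1}f,\qquad\sigma_s=\sigma_{\phi_s},\qquad m(s)=(f,D\phi_s).
\]
Since $D$ is symmetric and $f=\phi_s+sD\phi_s$,
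\begin{equation}\label{m}
m(s)=2e(\phi_s)+s\|D\phi_s\|^2,\qquad m'(s)=-\|D\phi_s\|^2 .
\end{equation}
The function $m$ is positive and decreasing, and it is bounded by $(f,Df)$. It controls all the quantities that we need.

\begin{lem}\label{apriori}
Suppose that $\beta\le1$. Then for $s\in(0,\frac12]$,
\[
\|f\|_1^2\le Cm(s),\qquad|Q(f,\sigma_s)|\le C|\beta|\,m(s),\qquad R(\phi_s)+s\|\sigma_s\|_1^2\le Cm(s).
\]
\end{lem}

\begin{proof}
Write $m=m(s)$, $c=c_{\phi_s}$, $u=u_{\phi_s}$ and $\psi=f-\phi_s=2sH(\sigma_s-c)$. Note that $|\beta|\le C$. By \eqref{m}, \eqref{coer2} and \eqref{cphi},
\begin{equation}\label{basic}
\|u\|^2_{H^1(\Sp)}+\|\phi_s\|^2+c^2+s\|\sigma_s\|^2+s^{-1}\|\psi\|^2\le Cm .
\end{equation}
In particular $\|f\|^2\le Cm$. Since $Q(f)=\beta\|f\|^2$, the first estimate follows.

Next, by \eqref{proj} and $G(f,\cdot)=0$,
\[
Q(f,\sigma_s)=\beta(f,\sigma_s^\circ)=\beta\Big((\phi_s,\sigma_s)+(\psi,\sigma_s)-(f,1)\int_\Sigma\sigma_s\,d\mu\Big).
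\]
By \eqref{green}, $(\phi_s,\sigma_s)=e(u,u/H)$, which is bounded in absolute value by $C\|u\|^2_{H^1(\Sp)}\le Cm$. The other two terms in the bracket are bounded by $Cm$, by \eqref{basic} and \eqref{coer2}. This proves the second estimate.

Finally, \eqref{id1} gives
\[
R(\phi_s)+2Q(\psi,\sigma_s)=2Q(f,\sigma_s)+ne(\phi_s)\le Cm .
\]
On the other hand, by Young's inequality and \eqref{basic},
\[
Q(\psi,\sigma_s)\ge s\delta\int_\Sigma|\nS\sigma_s|^2\,d\mu-Cs\big(\|\sigma_s\|^2+c^2\big)\ge s\delta\|\sigma_s\|_1^2-Cm .
\]
Together these give the third estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $\chi_s=-\partial_s\phi_s=(1+sD)^{-1}D\phi_s$. By Lemma \ref{apriori} and \eqref{basic}, we have $\|D\phi_s\|_1^2\le Cm(s)/s$. Lemma \ref{res} and the identity $sD\chi_s=D\phi_s-\chi_s$ then give
\[
\|\chi_s\|_1^2\le C\frac{m(s)}s,\qquad\|D\chi_s\|_1^2\le C\frac{m(s)}{s^3}.
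\]
Now $\sigma_{\chi_s}=D\chi_s/(2H)+c_{\chi_s}$, and $c_{\chi_s}^2\le C(\chi_s,D\chi_s)$ by \eqref{cphi}. Hence $\|\sigma_{\chi_s}\|_1^2\le Cm(s)/s^3$ as well. Substituting these bounds and Lemma \ref{apriori} into \eqref{err}, we obtain
\begin{equation}\label{dE}
\Big|\frac d{ds}E(\phi_s)\Big|=2|E(\phi_s,\chi_s)|\le C\ep_j\frac{m(s)}s .
\end{equation}
At $s=\frac12$, Lemmas \ref{res} and \ref{apriori} show that $\|\phi_s\|_1^2$, $\|\sigma_s\|_1^2$ and $R(\phi_s)$ are all at most $Cm(\frac12)$. So \eqref{err} also gives
\begin{equation}\label{Eend}
|E(\phi_{1/2})|\le C\ep_j\,m(\tfrac12).
\end{equation}

We now choose $t\in(0,\frac12]$ to maximise $\sqrt s\,m(s)$. This is possible because $m$ is positive and bounded. Then $m(s)\le(t/s)^{1/2}m(t)$ for $t\le s\le\frac12$. Integrating \eqref{dE} from $t$ to $\frac12$ and using \eqref{Eend}, we find
\[
|E(\phi_t)|\le C\ep_j\,m(t).
\]
Moreover, the derivative of $\sqrt s\,m(s)$ at $s=t$ is nonnegative, whether or not $t=\frac12$. By \eqref{m}, this says that $t\|D\phi_t\|^2\le\frac12m(t)$, and therefore
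\[
m(t)\le4e(\phi_t).
\]
The three estimates in \eqref{good} follow from the last two displays and Lemma \ref{apriori}.
\end{proof}

This proves both propositions, and with them Theorem \ref{A}.

\begin{thebibliography}{99}

\bibitem{Chen} R.~Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with constant scalar curvature}, arXiv:2611.26893.

\bibitem{CS} J.~Choe and M.~Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\mathbb S^3$}, Indiana Univ. Math. J. 58 (2009), 269--281.

\bibitem{CW} H.~I.~Choi and A.-N.~Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983), 559--562.

\bibitem{DSS} J.~A.~J.~Duncan, Y.~Sire and J.~Spruck, \emph{An improved eigenvalue estimate for embedded minimal hypersurfaces in the sphere}, arXiv:2308.12235.

\bibitem{JTZ} A.~Jim\'enez, C.~Tapia Chinchay and D.~Zhou, \emph{A lower bound for the first eigenvalue of a minimal hypersurface in the sphere}, arXiv:2405.20545.

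\bibitem{Kap} N.~Kapouleas, \emph{Doubling and desingularization constructions for minimal surfaces}, in Surveys in Geometric Analysis and Relativity, Adv. Lect. Math. 20, International Press, 2011.

\bibitem{Pig} A.~Pigazzini, \emph{Yau's conjecture for the stacked Clifford tori of Wiygul}, arXiv:2609.07423.

\bibitem{QX} G.~Qiu and C.~Xia, \emph{A generalization of Reilly's formula and its applications to a new Heintze--Karcher type inequality}, Int. Math. Res. Not. (2015), 7608--7619.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019), 5385--5402.

\bibitem{TY} Z.~Tang and W.~Yan, \emph{Isoparametric foliation and Yau conjecture on the first eigenvalue}, J. Differential Geom. 94 (2013), 521--540.

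\bibitem{Yau} S.-T.~Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982, 669--706.

\bibitem{Yu} J.~Yu, \emph{On the first eigenvalue of embedded minimal hypersurfaces in the unit sphere}, arXiv:2606.10962.

\bibitem{Zhao} Y.~Zhao, \emph{The first eigenvalue of embedded minimal hypersurfaces in the unit sphere}, arXiv:2603.20890.

\end{thebibliography}
\end{document}
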